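\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks[4]
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{rem}{Remark}[section]
\newcommand{\dif}{\,\mathrm{d}}
\newcommand{\ts}{\widetilde\sigma}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}
\title{Stability of a tumor model with arbitrary time delay}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the free boundary tumor model of Zhao and Hu, in which a cell proliferates according to the nutrient it received a time $\tau$ earlier. Earlier stability results concern the linearized system, truncated at first order in a small $\tau$. We treat the full system for every $\tau\ge0$. There is a unique radially symmetric stationary solution, of radius $R_*$. Let $\mu$ be the tumor aggressiveness and $\ts$ the threshold nutrient concentration. The solution is nonlinearly stable under non-radial perturbations, up to translation, if $\mu\ts R_*^3\le1$. It is unstable if $\mu\ts R_*^3$ exceeds a constant independent of $\tau$. For small $\tau$ there is an exact critical value $\mu_*(\tau)$, and it strictly decreases with the delay. For large $\tau$, stability is lost at $\mu=(\log\tau-\log\log\tau+O(1))/(3(1-\ts)\tau)$, through a pair of nonzero imaginary eigenvalues.
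\end{abstract}
\maketitle

\section{Introduction}
Free boundary models of solid tumors go back to Greenspan \cite{G}. For the basic model, the stability of the radially symmetric stationary tumor under non-radial perturbations was analyzed by Bazaliy and Friedman \cite{BF}, Friedman and Hu \cite{FH1,FH2}, and Cui and Escher \cite{CE}. A time delay accounting for the duration of mitosis was introduced by Byrne \cite{By}. Radially symmetric models of this kind were studied in \cite{CX,XZB}, among other papers.

Zhao and Hu \cite{ZH} formulated a model without symmetry, in which the delay is taken along the path of each cell. We work in the setting of their stability theorem: the tumor occupies a planar region $\Omega(t)$ and the nutrient is quasi-steady. The nutrient concentration $\sigma$, the pressure $p$ and the cell path $\xi$ satisfy
\begin{align}
&\Delta\sigma=\sigma,\qquad -\Delta p=\mu\big[\sigma(\xi(t-\tau;X,t),t-\tau)-\ts\big], && X\in\Omega(t),\label{m1}\\
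&\p_s\xi(s;X,t)=-\nabla p(\xi,s),\qquad \xi(t;X,t)=X, && t-\tau\le s\le t,\label{m2}\\
&\sigma=1,\qquad p=\kappa,\qquad V_n=-\p p/\p n, && X\in\p\Omega(t).\label{m3}
\end{align}
Here $\kappa$ is the curvature, $V_n$ is the normal velocity, $\mu>0$ is the aggressiveness, and $0<\ts<1$. We write $\alpha=1-\ts$.

In \cite{ZH} a radially symmetric stationary solution is constructed for small $\tau$. The linearized system is expanded in $\tau$, and the terms of order zero and one are studied. They change stability at the critical value $\mu_*^0$ of the model without delay. The same approach was applied to models with angiogenesis \cite{WZS} and to multi-layer tumors \cite{HXH}. Non-radial stationary solutions were found for small $\tau$ in \cite{ZH2}. We know of no earlier stability theorem for the untruncated system, linear or nonlinear.

Our first result removes the smallness of $\tau$ from the stationary problem.

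\begin{thm}\label{T1}
For every $\mu>0$ and $\tau\ge0$, the system \eqref{m1}--\eqref{m3} has exactly one radially symmetric classical stationary solution $(\sigma_*,p_*,R_*)$. It is smooth, and $R_*=R(\mu\tau)$, where $R$ is continuous and strictly increasing. For some $c=c(\ts)>0$,
\[ c\,e^{\alpha\mu\tau}\le R_*\le (2/\ts)\,e^{\alpha\mu\tau}. \]
\end{thm}

We call $\lambda$ an \emph{eigenvalue of mode $n$} if the linearized system has a nonzero solution proportional to $e^{\lambda t+in\theta}$. Translations give the eigenvalue $0$ in mode $1$. The stationary solution is \emph{linearly stable} if there is no other eigenvalue with $\Re\lambda\ge0$ in any mode $n\ge0$. It is \emph{linearly unstable} if some eigenvalue has $\Re\lambda>0$.

\begin{thm}\label{T2}
There is a constant $L=L(\ts)$ such that, for every $\tau\ge0$, the stationary solution is linearly stable if $\mu\ts R_*^3\le1$ and linearly unstable if $\mu\ts R_*^3\ge L$. For all $\mu$ and $\tau$, modes $0$ and $1$ have no eigenvalue with $\Re\lambda\ge0$ except the one due to translations.
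\end{thm}

For the nonlinear problem we prescribe $\Omega(0)=\{r<R_*+\rho_0(\theta)\}$ and the nutrient $\psi(X,s)$, $-\tau<s<0$, received at time $s$ by the cell located at $X$ at time $0$. Thus for $0<t<\tau$ the delayed term in \eqref{m1} means $\psi(\xi(0;X,t),t-\tau)$. Any history of $(\Omega,\sigma,p)$ whose cell paths stay in the tumor determines such a $\psi$. By the implicit function theorem, we may choose the origin so that a small $\rho_0$ is orthogonal to $\cos\theta$ and $\sin\theta$.

Let $B=\{r<R_*\}$, let $\Phi_s$ be the flow of $V_*=-\nabla p_*$, and let $\mathcal E\rho$ be the harmonic extension to $B$ of the vector field $\rho(\theta)e_r$. We measure the data by
\begin{gather*}
\eps=\|\rho_0\|_{H^5}+\|\widetilde\psi\|_{L^2(-\tau,0;H^4(B))},\\
\widetilde\psi(X,s)=\psi(X+\mathcal E\rho_0(X),s)-\sigma_*(\Phi_sX).
\end{gather*}

\begin{thm}\label{T3}
Let $\mu>0$ and $\tau\ge0$.

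{\rm(i)} If the stationary solution is linearly stable and $\eps$ is small enough, then \eqref{m1}--\eqref{m3} has a global solution, unique in the class of Section~\ref{S5}. It satisfies $\Omega(t)=X_0(t)+\{r<R_*+\rho(\theta,t)\}$ and
\[ \|\rho(\cdot,t)\|_{H^5}+|X_0(t)-X_\infty|\le C\eps e^{-\delta t} \]
for some point $X_\infty$, with $C,\delta>0$ independent of the data. For radially symmetric data this holds for all $\mu$ and $\tau$.

{\rm(ii)} If the stationary solution is linearly unstable, then \eqref{m1}--\eqref{m3} has a solution on $-\infty<t\le0$ whose domains are not all disks and converge exponentially to $B$ as $t\to-\infty$.
\end{thm}

To describe the effect of the delay, set
\begin{align*}
\mu_-(\tau)&=\inf\{\mu:\text{the stationary solution is not linearly stable}\},\\
\mu_+(\tau)&=\sup\{\mu:\text{the stationary solution is not linearly unstable}\}.
\end{align*}
Theorems \ref{T1} and \ref{T2} give $0<\mu_-\le\mu_+<\infty$.

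\begin{thm}\label{T4}
There is $\tau_0=\tau_0(\ts)>0$ such that $\mu_-(\tau)=\mu_+(\tau)=:\mu_*(\tau)$ on $[0,\tau_0]$. The function $\mu_*$ is $C^1$, with $\mu_*(0)=\mu_*^0$ and $\mu_*'(\tau)<0$.
\end{thm}

\begin{thm}\label{T5}
As $\tau\to\infty$,
\[ \mu_\pm(\tau)=\frac{\log\tau-\log\log\tau+O(1)}{3(1-\ts)\,\tau}. \]
For large $\tau$, zero is not an eigenvalue of any mode $n\ge2$ when $\mu\le\mu_+(\tau)$, and at $\mu=\mu_-(\tau)$ there is a pair of nonzero imaginary eigenvalues.
\end{thm}

\begin{rem}
For fixed $\mu\ne\mu_*^0$ and $\tau$ small depending on $\mu$, these results extend \cite[Theorem 1.2]{ZH} to the full nonlinear system. However, the statement in \cite[Theorem 1.4]{ZH} that the delay leaves the critical value unchanged holds only for the truncated expansion. There an $O(\tau)$ shift of an eigenvalue appears as a term $\tau te^{\lambda t}$, which does not change the exponential rate. The value $\mu_*(\tau)$ is the mode $2$ bifurcation point studied in \cite{ZH2}, and we claim no priority for its first-order expansion.
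\end{rem}

\begin{rem}
We do not prove that $\mu_-=\mu_+$ for every $\tau$. We obtain equality for small $\tau$, the bound $\mu_+/\mu_-\le L$ for all $\tau$, and $\mu_+/\mu_-=1+O(1/\log\tau)$ for large $\tau$.
\end{rem}

The proofs rest on the fact that cells in the stationary tumor move inward. Integrated from the boundary toward the center, the delay terms become Volterra operators with positive kernels. Section~\ref{S2} uses this to prove Theorem~\ref{T1}. Section~\ref{S3} derives the exact characteristic equation and proves Theorem~\ref{T2}. Theorems~\ref{T4} and~\ref{T5} are proved in Section~\ref{S4}, and Theorem~\ref{T3} in Section~\ref{S5}.

\section{Radially Symmetric Stationary Solution}\label{S2}
From now on we use $\mu t$ as time and $p/\mu$ as pressure. The factor $\mu$ disappears from \eqref{m1}, the boundary condition becomes $p=\kappa/\mu$, and the delay becomes
\[ a=\mu\tau. \]
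In Sections \ref{S2}--\ref{S4}, the positive constants $c,C$ and those implied by $\asymp$ depend only on $\ts$, unless stated otherwise.

\subsection{Existence and uniqueness}
In a disk of radius $R$, put $x=r/R$ and $y=1-x^2$. Then $\sigma_*-\ts=f_R(y)$, where
\[ f_R(y)+\ts=\frac{I_0(R\sqrt{1-y})}{I_0(R)}=\prod_{i\ge1}\Big(1-\frac{R^2y}{R^2+j_{0,i}^2}\Big). \]
Here $I_n$ is the modified Bessel function and $j_{0,i}$ are the positive zeros of $J_0$. The product shows that $f_R+\ts$ is log-concave in $y$, strictly decreasing in $y$, and strictly decreasing in $R$ for $y>0$. The power series of $I_0$ shows that it is smooth and convex on $[0,1]$. Its integral is $2I_1(R)/(RI_0(R))\le2/R$.

Write $V_*=v(r)e_r$ and $E(y)=-2rv/R^2$. Cells move by $\dot y=E(y)$, and $E_y=\operatorname{div}V_*$. If $\varphi^E_s$ denotes the flow of $E$, the stationary problem is
\begin{equation}\label{stat}
E_y=f_R(\varphi^E_{-a}(y)),\qquad E(0)=E(1)=0 .
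\end{equation}
The pressure is recovered from $v$ and its boundary value.

\begin{lem}\label{L21}
For each $a\ge0$, \eqref{stat} has a unique solution $(E,R(a))$. The function $E$ is smooth, strictly concave, positive on $(0,1)$, and continuous in $a$ in every $C^i$ norm. The radius $R(a)$ is continuous, strictly increasing, and at most $2e^{\alpha a}/\ts$.
\end{lem}

\begin{proof}
For any solution, $\varphi^E_{-a}$ is increasing. Hence $E$ is strictly concave and positive on $(0,1)$, and we may replace $\varphi^E$ by the flow of $E^+=\max(E,0)$.

Fix $R$ and $a$. On the set of $1$-Lipschitz functions with $E(0)=0$, define
\[ \mathcal TE(y)=\int_0^yf_R\big(\varphi^{E^+}_{-a}(y_1)\big)\dif y_1 . \]
This set is mapped into itself, and $e^{-a}y\le\varphi^{E^+}_{-a}(y)\le y$. Gronwall's inequality gives
\[ |\mathcal TE_1-\mathcal TE_2|(y)\le C(R,a)\int_0^y\sup_{[0,y_1]}|E_1-E_2|\dif y_1 . \]
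So a power of $\mathcal T$ is a contraction. Its unique fixed point $E_{R,a}$ is strictly concave, positive for small $y>0$, and continuous in $(R,a)$.

Increasing $E$ or $a$ decreases $\varphi^{E^+}_{-a}$. Thus $\mathcal T$ preserves order, is nondecreasing in $a$, and is nonincreasing in $R$. By iteration, $E_{R,a}$ has the same monotonicity in $a$ and $R$. Inserting this in $E=\mathcal TE$ shows that $E_{R,a}(1)$ is strictly monotone in both variables. It tends to $\alpha$ as $R\to0$ and to $-\ts$ as $R\to\infty$. It therefore vanishes at exactly one $R=R(a)$, which is continuous and strictly increasing.

If $E\in C^i$, then \eqref{stat} gives $E\in C^{i+1}$, with bounds locally uniform in $a$. This proves the regularity statements. Finally, $E\le\alpha y$, so
\[ \ts\le\int_0^1(f_R+\ts)(e^{-\alpha a}y)\dif y\le 2e^{\alpha a}/R.\qedhere \]
\end{proof}

\subsection{Estimates uniform in the delay}
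Let $R=R(a)$, $f=f_R$, $F=E_y$ and $b=E/(2x^2)$. Then $V_*=-bX$ is smooth on $\overline B$. We parametrize the radius by the travel time $z\in\mathbb R$ of a cell, so that $y'=E$ with $'=\mathrm d/\mathrm dz$. The boundary is $z=-\infty$ and the center is $z=+\infty$. We place $z=0$ at the zero of $F$. As functions of $z$,
\begin{equation}\label{prof}
F(z)=f(y(z-a)),\qquad E'=FE,\qquad x'=-bx,\qquad b'=b(F+2b)\ge0,
\end{equation}
where the inequality follows from the concavity of $E$ in $y$.

The function $b$ increases from $0$ to $\beta=\frac12(\ts-1/I_0(R))<\ts/2$, and $F$ decreases from $\alpha$ to $-2\beta$. Hence
\[ k:=-F'=(|f_y|E)(z-a)>0,\qquad \int_{\mathbb R}k\dif z<1 . \]
Since $E\le y$ and $b<1/2$, we also have $b\le y$. Put $\Lambda=|f_y(0)|=RI_1(R)/(2I_0(R))$. Then $\Lambda\asymp R$, because $R\ge R(0)$.

\begin{lem}\label{L22}
Let $a\ge1$. Then $\Lambda y(-a)\asymp1$, and $\alpha-F\le Cy$ on $\mathbb R$. For $z\le0$ we have $E\asymp y\asymp e^{\alpha z}$ and $x\ge c$. For $z\ge1$ we have $F\le-c$.
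\end{lem}

\begin{proof}
Convexity and log-concavity give $1-\Lambda y\le f+\ts\le e^{-\Lambda y}$. Since $f(y(-a))=0$, it follows that $\alpha\le\Lambda y(-a)\le\log(1/\ts)$.

The quotient $y'/y=E/y$ decreases, so $\log y$ is concave in $z$. For $z\le0$ this gives
\[ \alpha-F(z)\le\Lambda y(z-a)\le C\frac{y(z-a)}{y(-a)}\le C\frac{y(z)}{y(0)} . \]
Now $E(0)/y(0)$ is the mean of $F\ge0$ over $0<y<y(0)$, so it is at least $\int_0^1(\alpha-Cs)^+\dif s=:c_0$. Therefore $y'/y\ge c_0$ for $z\le0$, and $\int_{-\infty}^0(\alpha-F)\dif z\le C$. Integrating $E'=FE$ and $y'=E$ yields $E\asymp y\asymp E(0)e^{\alpha z}$ for $z\le0$.

Since $a\ge1$, we have $y(1-a)\ge e^{c_0}y(-a)$. Log-concavity then gives $F(1)\le\ts^{\exp c_0}-\ts<0$. Together with $F\ge-1$, this shows that $x(0)^2=\int_0^\infty E\dif z\asymp E(0)$. Finally, $\int_{\mathbb R}E\dif z=1$ forces $E(0)\asymp1$, and all the claims follow.
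\end{proof}

In particular, $R\asymp1/y(-a)\asymp e^{\alpha a}$ for $a\ge1$. With Lemma \ref{L21}, this proves Theorem \ref{T1}.

\section{Linear Stability}\label{S3}
Let $e^{\lambda t}(w,q,\rho)$ be the perturbation of the nutrient, the pressure and the boundary. The linearized system of \cite[Section 4]{ZH}, which is derived again in Section \ref{S5}, reads
\begin{equation}\label{lin}
\begin{gathered}
\Delta w=w,\qquad -\Delta q=e^{-\lambda a}w\circ\Phi_{-a}+\mathcal A_\lambda q\qquad\text{in }B,\\
w=-\rho\,\p_r\sigma_*,\qquad q=-\frac{\rho+\rho_{\theta\theta}}{\mu R^2},\qquad q_r=(\alpha-\lambda)\rho\qquad\text{on }\p B .
\end{gathered}
\end{equation}
Here $F=\sigma_*\circ\Phi_{-a}-\ts$ is regarded as a function on $B$, and
\[ \mathcal A_\lambda q=\nabla F\cdot\int_0^ae^{-\lambda s}\,\Phi_{-s}^*\nabla q\dif s,\qquad \Phi_s^*U=(D\Phi_s)^{-1}\,U\circ\Phi_s . \]

\subsection{Properties of Bessel functions}
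We use the standard recurrence relations and the Tur\'an inequality $I_{n-1}I_{n+1}<I_n^2$; see \cite[Section 4.0]{ZH}. They give
\[ r\,\p_r\log(I_n/I_1)=n-1+r\,(I_{n+1}/I_n-I_2/I_1), \]
where the last term has the sign of $1-n$. The left side has the sign of $n-1$, because $\p_r[r(I_1\p_rI_n-I_n\p_rI_1)]=(n^2-1)I_nI_1/r$. It thus lies between $0$ and $n-1$. Consequently, for all $n\ge0$,
\begin{equation}\label{H}
H_n:=x\,\frac{I_n(Rx)\,I_1(R)}{I_n(R)\,I_1(Rx)}\quad\text{lies between $x$ and $x^n$.}
\end{equation}

\subsection{The characteristic functions}
Set $\gamma_n=n(n^2-1)/(\mu R^3)$, and define
\[ K_\lambda u(z)=(kE)(z)\int_0^ae^{-\lambda s}\frac uE(z-s)\dif s,\qquad Tu(z)=(kE)(z)\,\frac uE(z-a). \]
We consider the system
\begin{equation}\label{V}
Q'=bu+j_1,\qquad u'=n^2bQ+K_\lambda u+j_2 .
\end{equation}
In \eqref{lin}, take $\rho=\varrho e^{in\theta}$, $q=Qe^{in\theta}$ and $u=-rQ_r$. Using $\p_z=-br\p_r$, $br^2=R^2E/2$ and $\p_r\Phi_s=v\circ\Phi_s/v$, we obtain \eqref{V} with
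\begin{equation}\label{data}
\begin{gathered}
j_1=0,\qquad j_2=R\varrho\,e^{-\lambda a}TH_n,\\
Q(-\infty)=R\varrho\,\gamma_n/n,\qquad u(-\infty)=R\varrho\,(\lambda-\alpha).
\end{gathered}
\end{equation}
For $n=0$ we keep only the equation and the condition for $u$. The singularity of a solution at the center is measured by
\[ \ell=\lim_{z\to\infty}x^n(Q+u/n)\quad(n\ge1),\qquad \ell=u(+\infty)\quad(n=0). \]
Clearly $\ell=0$ if $q\in C^1(\overline B)$.

\begin{lem}\label{L31}
Suppose that $x^nj_1,x^nj_2\in L^1(\mathbb R)$. For every $\lambda\in\mathbb C$, \eqref{V} has a unique solution with prescribed limits at $-\infty$, and $\ell$ exists. For $n\ge1$,
\begin{equation}\label{ell}
\ell=Q(-\infty)+\frac{u(-\infty)}n+\int_{\mathbb R}x^n\Big(j_1+\frac{j_2+K_\lambda u}n\Big)\dif z .
\end{equation}
If the data are nonnegative and independent of $\lambda$, then $\ell$ is entire and is the Laplace transform of a finite nonnegative measure on $[0,\infty)$. The mass of this measure at $0$ is the value of $\ell$ obtained by deleting $K_\lambda$.
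\end{lem}

\begin{proof}
Let $n\ge1$. Without $K_\lambda$, the propagator of $(Q,u/n)$ from $z_0$ to $z\ge z_0$ is
\begin{equation}\label{prop}
\begin{pmatrix}\cosh n\vartheta&\sinh n\vartheta\\ \sinh n\vartheta&\cosh n\vartheta\end{pmatrix},\qquad \vartheta=\log\frac{x(z_0)}{x(z)} .
\end{equation}
Its entries lie between $0$ and $(x(z_0)/x(z))^n$. For $n=0$ the propagator of $u$ is $1$. Since $E(z)\le e^{\alpha s}E(z-s)$,
\[ |x^nK_\lambda u|(z)\le C_1k(z)\sup_{(-\infty,z]}|x^nu|,\qquad C_1=ae^{(\alpha+|\Re\lambda|)a}. \]
Hence the $i$-th term of the Neumann series, multiplied by $x^n$, is $O(C_1^i/i!)$. This gives existence, uniqueness and analyticity. Differentiating $x^n(Q+u/n)$ gives \eqref{ell}. For nonnegative data, the $i$-th term of $\ell$ is an integral of $e^{-\lambda(s_1+\dots+s_i)}$ against a nonnegative density on $[0,a]^i$. This proves the last two claims.
\end{proof}

We write $\langle j_1,j_2\rangle$ for $\ell$ when the limits at $-\infty$ vanish. For $n\ge1$, let $N_n(\lambda)$ be the value of $\ell$ when $Q(-\infty)=1$ and the other data vanish. For the data \eqref{data} with $R\varrho=1$, define
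\[ D_n(\lambda)=n\ell\quad(n\ge1),\qquad D_0(\lambda)=\ell . \]
By uniqueness, an eigenfunction has $\varrho\ne0$. So every eigenvalue of mode $n$ is a zero of $D_n$.

The functions $D_n$ and $N_n$ are real on the real axis and jointly continuous in $(\lambda,a,\gamma_n)$. To see the continuity, write the Neumann series in the variable $y$, where $k\dif z=|F_y|\dif y$ and $E(z-s)/E(z)=\p_y\varphi^E_{-s}$. Then use Lemma \ref{L21} and dominated convergence.

Although \eqref{V} cannot be solved in general, it has the following explicit solutions. They come from displacing the stationary flow by the gradient of a harmonic function.

\begin{lem}\label{L32}
Suppose that $P'=bG$ and $G'=n^2bP$. Then
\[ Q=(\lambda+2b)P+bG,\qquad u=(\lambda-F)G+n^2bP \]
solve \eqref{V} with $j_1=2b'(P+G)$ and $j_2=e^{-\lambda a}TG$.
\end{lem}

\begin{proof}
We have $u/E=(\lambda+\p_z)(G/E)$, so $K_\lambda u=kG-e^{-\lambda a}TG$. Differentiating with the help of \eqref{prof} gives $u'=kG+n^2bQ$ and $Q'=bu+2b'(P+G)$.
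\end{proof}

For $n\ge1$, fix $P_n=\frac12(x^{-n}+x^n)$ and $G_n=\frac n2(x^{-n}-x^n)$, and put
\begin{align*}
A_0&=\langle2b'(P_n+G_n),0\rangle,& A_1&=\langle0,TG_n\rangle,\\
M_0&=\langle2(n-1)b'x^n,0\rangle,& M_1&=\langle0,nT(H_n-x^n)\rangle .
\end{align*}
These functions of $\lambda$ do not involve $\gamma_n$. Let $m_n=M_0(0)-M_1(0)$.

\begin{lem}\label{L33}
For $n\ge1$,
\begin{align}
\lambda N_n&=\lambda+(n+2)\beta-A_0-e^{-\lambda a}A_1,\label{N1}\\
D_n&=(\lambda+\gamma_n)N_n-M_0+e^{-\lambda a}M_1.\label{D1}
\end{align}
There are a nonnegative measure $\nu$ on $(0,\infty)$ and a function $\chi\ge-1$, both independent of $\gamma_n$, such that
\begin{align}
\lambda N_n&=\lambda+\int(1-e^{-\lambda t})\dif\nu,\label{N2}\\
\lambda D_n&=\lambda(\lambda+\gamma_n-m_n)+\int(1-e^{-\lambda t})\big(\gamma_n+\lambda(1+\chi)\big)\dif\nu .\label{D2}
\end{align}
Moreover $\int\mathrm d\nu\le n\beta$, $|\chi|\le n-1$, $|m_n|\le(n-1)(n+2)\beta$, and $m_2\ge c$.
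\end{lem}

\begin{proof}
Apply Lemma \ref{L32} to $(P_n,G_n)$. The resulting solution starts from $(\lambda,0)$ and has $\ell=\lambda+(n+2)\beta$. This is \eqref{N1}. Next apply it to $(-x^n,nx^n)$. This solution starts from $(-\lambda,n(\lambda-\alpha))$ and has $\ell=0$. Subtracting it from the solution of \eqref{V}--\eqref{data} with $R\varrho=n$ gives \eqref{D1}.

By Lemma \ref{L31}, $A_0+e^{-\lambda a}A_1$ is the Laplace transform of a nonnegative measure. Setting $\lambda=0$ in \eqref{N1} shows that its mass is $(n+2)\beta$. Since
\[ 2x^n(P_n+G_n)=n+1-(n-1)x^{2n}\ge2, \]
its mass at $0$ is at least $2\beta$. Its restriction $\nu$ to $(0,\infty)$ therefore has mass at most $n\beta$ and satisfies \eqref{N2}.

We have $x^n\le P_n+G_n$, and \eqref{H} gives
\[ 0\le n(H_n-x^n)\le n(n-1)\log(1/x)\le(1-1/n)G_n . \]
Hence, as inequalities between the underlying measures,
\begin{equation}\label{dom}
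0\le M_0\le(n-1)A_0,\qquad 0\le M_1\le(1-1/n)A_1 .
\end{equation}
It follows that $M_0-e^{-\lambda a}M_1=m_n-\int(1-e^{-\lambda t})\chi\dif\nu$ with $1/n-1\le\chi\le n-1$. This gives \eqref{D2} and the bound on $|m_n|$.

Finally, take $\lambda=0$, $n=1$ and $(P,G)=(-x,x)$ in Lemma \ref{L32}. The resulting pair $(-bx,-(F+b)x)$ is bounded and starts from $(0,-\alpha)$. It also solves \eqref{V} for $n=2$, with $j_1=0$ and $j_2=Tx+3b^2x$. Subtract the solution defining $D_2(0)$ with $\gamma_2=0$, for which $\ell=-m_2/2$. We get
\[ m_2=2\big\langle0,\,3b^2x+T(x-H_2)\big\rangle(0)\ge3\int_{\mathbb R}b^2x^3\dif z . \]
This is bounded below by Lemma \ref{L22} for $a\ge1$, and by continuity for $a\le1$.
\end{proof}

\begin{lem}\label{L34}
Let $n\ge1$ and $\Re\lambda\ge0$. Then $N_n(\lambda)\ne0$, and $\lambda$ is an eigenvalue of mode $n$ if and only if $D_n(\lambda)=0$.
\end{lem}

\begin{proof}
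By \eqref{N2}, $N_n(0)=1+\int t\dif\nu\ge1$. Suppose that $N_n(\lambda)=0$. Taking real parts in \eqref{N2} gives $\Re\lambda=0$ and $e^{-\lambda t}=1$ for $\nu$-almost every $t$. Then \eqref{N2} gives $\lambda=0$, a contradiction.

In mode $n$, the Neumann problem for $-\Delta-\mathcal A_\lambda:H^5(B)\to H^3(B)$ is a compact perturbation of an invertible problem. An element of its kernel satisfies $0=\ell=Q(-\infty)N_n(\lambda)$, so it vanishes. Thus for $\rho=e^{in\theta}$ there is a unique $q(r)e^{in\theta}$ satisfying all of \eqref{lin} except the Dirichlet condition for $q$. It has $\ell=0$, so by linearity
\begin{equation}\label{Neu}
D_n(\lambda)=N_n(\lambda)\big(\gamma_n-nq(R)/R\big).
\end{equation}
The last factor vanishes exactly when the Dirichlet condition holds.
\end{proof}

\subsection{The modes $n=0$ and $n=1$}
\begin{lem}\label{L35}
In $\Re\lambda\ge0$, the function $D_0$ has no zero, and $D_1$ has only a simple zero at $0$.
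\end{lem}

\begin{proof}
By \eqref{D1}, $D_1=\lambda N_1$, so Lemma \ref{L34} settles $n=1$. For $n=0$, Lemma \ref{L32} with $G=1$ shows that $u=\lambda-F$ solves \eqref{V} with $j_2=e^{-\lambda a}T1$. Hence
\[ D_0=\lambda+2\beta-e^{-\lambda a}\langle0,T(1-H_0)\rangle . \]
The function $u=E-Fy=E\,(y/E)'$ satisfies $u'=ky=K_0u+Ty$ and increases from $0$ to $2\beta$. So $\langle0,Ty\rangle(0)=2\beta$. By \eqref{H}, $0\le1-H_0\le1-x<y$. Lemma \ref{L31} now gives $|\langle0,T(1-H_0)\rangle|<2\beta\le|\lambda+2\beta|$ for $\Re\lambda\ge0$.
\end{proof}

\subsection{Stability of the modes $n\ge2$}
By \eqref{D2},
\begin{equation}\label{big}
|D_n(\lambda)-\lambda-\gamma_n|\le C_n(1+\gamma_n/|\lambda|),\qquad\Re\lambda\ge0 .
\end{equation}
So the zeros of $D_n$ in this half-plane stay bounded when $\gamma_n$ does.

\begin{lem}\label{L36}
If $n\ge2$ and $\gamma_n>3n^2\beta$, then $D_n$ has no zero with $\Re\lambda\ge0$.
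\end{lem}

\begin{proof}
Write $\gamma=\gamma_n$ and $m=m_n$. Then $D_n(0)\ge\gamma-m>0$. Suppose that $D_n(i\omega)=0$ with $\omega>0$. The imaginary and real parts of \eqref{D2} are
\begin{align*}
-\gamma\int\sin\omega t\dif\nu&=\omega(\gamma-m)+\omega\int(1+\chi)(1-\cos\omega t)\dif\nu\ \ge\ \omega(\gamma-m),\\
\gamma\int(1-\cos\omega t)\dif\nu&=\omega^2+\omega\int\sin\omega t\dif\nu+\omega\int\chi\sin\omega t\dif\nu .
\end{align*}
Put
\[ J=\frac\gamma\omega\Big(\frac n\beta\int\sin^2\omega t\dif\nu\Big)^{1/2}. \]
By the Cauchy--Schwarz inequality, $\int|\sin\omega t|\dif\nu\le\omega\beta J/\gamma$. The first relation then gives $\gamma\le m+\beta J$. It also shows that the right side of the second is at most $\omega^2(m+(n-1)\beta J)/\gamma$. Since $\sin^2\le2(1-\cos)$, we obtain
\[ J^2\le2n(n-1)(n+2)+2n(n-1)J, \]
and hence $J\le2n(n-1)+n+2$. Therefore $\gamma\le m+\beta J\le3n^2\beta$, a contradiction.

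So there are no imaginary zeros for $\gamma>3n^2\beta$. For fixed $a$, the number of zeros in $\Re\lambda>0$ is then constant in this range of $\gamma$, by \eqref{big} and Rouch\'e's theorem. As $\gamma\to\infty$, \eqref{D1} shows that $D_n/(\lambda+\gamma)\to N_n$ uniformly on $\Re\lambda\ge0$. There $N_n$ has no zero and tends to $1$ at infinity. So this number is $0$.
\end{proof}

\subsection{Instability of the mode $n=2$}
We first show that $\nu$ is concentrated near $t=0$ and $t=a$, uniformly in $a$.

\begin{lem}\label{L37}
Let $n=2$ and $a\ge1$. The derivatives of $A_0,A_1,M_0,M_1$ are bounded by $C$ on $\Re\lambda\ge0$.
\end{lem}

\begin{proof}
By Lemma \ref{L31} and \eqref{dom}, it suffices to bound $(A_0+A_1)(-\eta)$ by $C$ for some $\eta=\eta(\ts)>0$.

Concavity gives $E/y\ge F$. Hence $(\log(y^2/E))'=2E/y-F\ge\max(E/y,-F)$. By Lemma \ref{L22} this is at least some $2\eta>0$ outside $[0,1]$, and it is positive everywhere. Therefore
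\begin{equation}\label{Kb}
|x^2K_{-\eta}u|(z)\le Ck(z)\,y(z)^2\sup_{(-\infty,z]}\frac{|x^2u|}{y^2}.
\end{equation}
The sources defining $A_0+A_1$ are $j_1=2b'(P_2+G_2)$ and $j_2=TG_2$. Using $x^2G_2\le2y$, the convexity of $f$, and Lemma \ref{L22}, we find
\[ x^2j_1\le3b',\qquad x^2j_2\le2E\cdot(y|f_y|)(z-a)\le2E(\alpha-F)\le Cyy' . \]
In \eqref{prop} we have $x(z)^2\sinh2\vartheta\le x(z_0)^2y(z)$. So the initial term of the Neumann series satisfies $x^2u\le6yb+Cy^2\le Cy^2$. By \eqref{Kb} and induction, the $i$-th term satisfies $x^2u\le Cy^2(C\int_{-\infty}^zk)^i/i!$. Summing, and using \eqref{ell} and \eqref{Kb}, completes the proof.
\end{proof}

The next proof uses the scaling $\lambda=i\omega+Z/a$, which is familiar from the theory of equations with large delay \cite{LWY}.

\begin{lem}\label{L38}
There is $c>0$ such that, for every $a\ge0$, $D_2$ has a zero with $\Re\lambda>0$ whenever $0<\gamma_2\le c$.
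\end{lem}

\begin{proof}
Otherwise there is a sequence of parameters with $\gamma=\gamma_2\to0$ for which $D_2$ has no such zero. By \eqref{big}, $D_2\ge0$ on $[0,\infty)$. In particular $\gamma N_2(0)\ge m_2\ge c$, which forces $a\to\infty$.

Let $d_1=A_1(0)$ and $d_2=A_1(0)-M_1(0)$, so that $0\le d_2\le d_1\le4\beta$. By \eqref{N1}, \eqref{D1} and Lemma \ref{L37},
\begin{equation}\label{asy}
D_2(\lambda)=(1-e^{-\lambda a})\Big(d_2+\frac{\gamma d_1}\lambda\Big)-m_2+O(|\lambda|+\gamma),\qquad\Re\lambda\ge0 .
\end{equation}
Pass to a subsequence on which $\gamma a\to\varkappa\in[0,\infty]$ and $d_1,d_2,m_2$ converge. We denote their limits by the same letters. Letting $\lambda\to0$ in \eqref{asy} shows that $\varkappa>0$. Taking $\lambda=(\gamma+1/a)^{1/2}$ shows that $d_2\ge m_2>0$.

\emph{Case 1: $\varkappa<\infty$.} Locally uniformly in $\Re Z>0$,
\[ D_2(Z/a)\to(1-e^{-Z})(d_2+\varkappa d_1/Z)-m_2 . \]
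The limit vanishes where $e^Z(\varkappa d_1+(d_2-m_2)Z)=\varkappa d_1+d_2Z$. This equation has infinitely many roots, by Hadamard's factorization theorem. Those of large modulus have $|e^Z|>1$, because $0\le d_2-m_2<d_2$.

\emph{Case 2: $\varkappa=\infty$.} Choose $\omega\in(2\pi/a)\mathbb Z$ with $\omega/\gamma\to1$. Locally uniformly in $\Re Z>0$,
\[ D_2(i\omega+Z/a)\to(1-e^{-Z})(d_2-id_1)-m_2 . \]
The limit vanishes where $e^Z=(d_2-id_1)/(d_2-m_2-id_1)$, and this number has modulus greater than $1$.

In both cases the limit is nonconstant and has a zero with $\Re Z>0$. This contradicts Hurwitz's theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Lemma \ref{L35} treats modes $0$ and $1$. If $\mu\ts R^3\le1$, then $\gamma_n\ge n(n^2-1)\ts>2n(n^2-1)\beta\ge3n^2\beta$ for all $n\ge2$, so Lemma \ref{L36} applies. Since $\gamma_2=6/(\mu R^3)$, instability follows from Lemmas \ref{L38} and \ref{L34}.
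\end{proof}

\section{The Impact of Time Delay on the Critical Value}\label{S4}
If $\mu\ts R^3\le2L$, Lemma \ref{L36} disposes of all modes above some $n_0=n_0(\ts)$. By \eqref{big} and the continuity of $D_n$, linear stability and linear instability are therefore open conditions on $\mu$.

\subsection{Small delay}
Let $q(r)$ be the function in \eqref{Neu} for $n=2$ and $\lambda=0$. It depends only on $a$ and $\ts$. With $\Gamma(a)=R^2q(R)/3$,
\begin{equation}\label{Gam}
D_2(0)=6R^{-3}N_2(0)\big(1/\mu-\Gamma(a)\big).
\end{equation}

\begin{lem}\label{L41}
The function $\Gamma$ is $C^1$ near $a=0$, and $\Gamma'(0)>0$.
\end{lem}

\begin{proof}
\emph{Step 1: Differentiability.} The map $(E,R,a)\mapsto E_y-f_R\circ\varphi^E_{-a}$ is $C^1$ with values in $C^i[0,1]$, for $E\in C^{i+1}[0,1]$ vanishing at both ends. At $a=0$ its derivative in $(E,R)$ is invertible, since $\int_0^1\p_Rf_R\dif y<0$. So $(E,R)$ is a $C^1$ function of $a$ in every $C^i$ norm. After scaling to the unit disk, $\mathcal A_0:H^3\to H^1$ has norm $O(a)$ and is strongly $C^1$ in $a$. The Neumann problem for $q$ then shows that $q\in H^3$ is $C^1$ in $a$, and so is $\Gamma$.

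\emph{Step 2: The derivative.} In this proof write $\sigma_r=\p_r\sigma_*$ and
\[ t=RI_2(R)/I_1(R),\qquad s=RI_3(R)/I_2(R),\qquad h=t-s>0 . \]
The recurrence relations give, for every $R$,
\begin{equation}\label{ric}
R^2=t(s+4),\quad \sigma_r(R)=\frac R{t+2},\quad R\,t_R=t(2-h),\quad R\,s_R=(s+4)h .
\end{equation}
At $a=0$ we have $\ts=2/(t+2)$ and $v=\sigma_r-\ts r/2$. Differentiating $\int_0^1f_R\circ\varphi^E_{-a}\dif y=0$ gives, in agreement with \cite[Section 4.3]{ZH},
\[ R'(0)/R=h/(2(2-h)). \]

The radial part of $w$ is $-\sigma_r(R)I_2(r)/I_2(R)$. Test the equation for $q$ against $r^2e^{-2i\theta}$, and use $q_r(R)=\alpha$. This gives
\begin{equation}\label{Gexp}
\frac{6\Gamma}{R^3}=\alpha-\frac s{t+2}+aJ+o(a),\qquad J=R^{-3}\int_0^Rr^3(\sigma_rq_r-vw_r)\dif r ,
\end{equation}
where $J$ is evaluated at $a=0$ and the other terms at $R=R(a)$. At $a=0$, $q+w$ is harmonic, so $q_r=-w_r-x(2-h)/(t+2)$. We use
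\begin{gather*}
\int_0^Rr^3I_1\,\p_rI_2\dif r=\tfrac16R^4(I_1^2-I_2^2)+R^2(I_1^2-2I_0I_2),\\
\int_0^Rr^4\p_rI_2\dif r=R^4I_2-4R^3I_3,\qquad\int_0^Rr^4I_1\dif r=R^4I_2-2R^3I_3 .
\end{gather*}
The three corresponding contributions to $J$ are
\[ (t+2)^2J=\Big[\frac{t(s+4)(4-h)}3-2t-2h\Big]-[ts+4h]-(2-h)\Big[t-\frac{2s}{s+4}\Big]. \]
Put $\Xi=6(t+2)^2\Gamma'(0)/R^3$. Differentiating \eqref{Gexp} and substituting $t=s+h$, we find
\begin{align*}
\Xi&=\frac{hst}2-\frac{h^2(t+2)(s+1)}{2(2-h)}+(t+2)^2J\\
&=c_2s^2+c_1s+c_0+\frac{2(2-h)s}{s+4},
\end{align*}
where
\begin{gather*}
c_2=\frac{2(1-h^2)}{3(2-h)},\qquad c_1=\frac{4-h^2}3-\frac{h^2(1+2h)}{2(2-h)},\\
c_0=\frac{h(4-h)}3-6h-\frac{h^2(2+h)}{2(2-h)} .
\end{gather*}

\emph{Step 3: The sign.} We claim that $g:=s(1-h)-h(2-h)>0$ and $h<1$ for all $R>0$. For small $R$, the power series give $h\sim R^2/12$ and $g\sim R^4/288$. As long as $g\ge0$, $h$ cannot reach $1$. At a first zero of $g$, \eqref{ric} would give
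\[ (1-h)R\,g_R=h^2(4-7h+4h^2)>0, \]
which is impossible. This proves the claim.

Thus $s>s_0:=h(2-h)/(1-h)$. It follows that $s/(s+4)\ge h/2$ and
\[ (2-h)(c_2s+c_1)\ge(2-h)(c_2s_0+c_1)=\tfrac83-\tfrac12h^2-\tfrac43h^3>0 . \]
Using also $(1-h)(2+h)\le2-h$, we conclude that
\begin{align*}
\frac{1-h}h\,\Xi&\ge\tfrac83-\tfrac12h^2-\tfrac43h^3-(1-h)\big(\tfrac83+\tfrac43h\big)-\tfrac12h\\
&=\tfrac16h(5+5h-8h^2)>0.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
For $\tau\le1$, Theorems \ref{T1} and \ref{T2} allow us to restrict $\mu$ to a compact subinterval of $(0,\infty)$. By Lemma \ref{L36}, only finitely many modes $n\ge2$ then matter. At $\tau=0$, \eqref{ell} gives
\[ D_n=\lambda+\gamma_n-\alpha+\frac{I_1(R)I_{n+1}(R)}{I_0(R)I_n(R)}=\lambda+\gamma_n(1-\mu/\mu_n^0), \]
where $0<\mu_*^0=\mu_2^0<\mu_3^0<\cdots$ by \cite[Lemmas 4.3 and 4.4]{ZH}.

As $\tau\to0$, $D_n$ converges to this linear function, locally uniformly in $\lambda$ and uniformly in $\mu$. By \eqref{big}, its zeros with $\Re\lambda\ge0$ lie in a fixed large disk. For small $\tau$, Rouch\'e's theorem shows that $D_n$ has exactly one zero in this disk. That zero is real and has the sign of $-D_n(0)$.

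Fix a small $\eta>0$ with $\mu_2^0+\eta<\mu_3^0$. For small $\tau$ we get stability if $\mu\le\mu_2^0-\eta$ and instability if $\mu\ge\mu_2^0+\eta$. In between, the modes $n\ge3$ are stable, and by \eqref{Gam} the zero of $D_2$ has the sign of $\mu\Gamma(\mu\tau)-1$. This function has positive derivative in $\mu$ for small $\tau$. Its zero $\mu_*(\tau)$ is $C^1$, and $\mu_*'(0)=-(\mu_*^0)^3\Gamma'(0)<0$.
\end{proof}

\begin{rem}
At $\tau=0$, \eqref{Gexp} gives $\mu_*^0\ts R^3=12/h$, and $h\to1$ as $\ts\to0$. So the constant $1$ in Theorem \ref{T2} cannot be replaced by an absolute constant larger than $12$.
\end{rem}

\subsection{Large delay}
\begin{proof}[Proof of Theorem \ref{T5}]
Let $\mu_-\le\mu\le\mu_+$. Since $\mu R(\mu\tau)^3$ is continuous and increasing in $\mu$, Theorem \ref{T2} gives $1\le\mu\ts R^3\le L$. By Theorem \ref{T1}, $ae^{3\alpha a}\asymp\tau$. Hence $3\alpha a=\log\tau-\log\log\tau+O(1)$, which is the asymptotic formula.

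Let $2\le n\le n_0$. By \eqref{N1}, \eqref{ell} and $G_n\ge y$,
\[ N_n(0)\ge aA_1(0)\ge\frac an\int_{-1}^0(x^nE)(z)\,(y|f_y|)(z-a)\dif z\ge ca . \]
In the last step we used Lemma \ref{L22} and the bound $|f_y|\ge\Lambda(f+\ts)\ge\Lambda\ts$ for $y\le y(-a)$, which follows from log-concavity. Thus $D_n(0)=\gamma_nN_n(0)-m_n\ge ca-C>0$ for large $\tau$. The modes $n>n_0$ are stable, and so are all modes $n\ge2$ when $\mu<\mu_-$.

At $\mu=\mu_-$ the solution is neither linearly stable nor linearly unstable, since both conditions are open. So some $D_n$ with $n\ge2$ has an imaginary zero. We have just seen that it is not $0$, and its conjugate is also a zero.
\end{proof}

\section{Nonlinear Stability}\label{S5}
We fix $\mu$ and $\tau$, and constants may now depend on them. We use a Hanzawa-type transformation to the fixed disk. The use of the Laplace transform and of a shift of the center follows the treatment of the model without delay in \cite{FH2}.

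\subsection{The problem in a fixed domain}
Write $\Omega(t)=X_0(t)+\Theta(B)$, where $\Theta=\id+\mathcal E\rho$, $X_0(0)=0$, and $\rho$ is orthogonal to $\cos\theta$ and $\sin\theta$. The unknown is $Z=(\rho,\hat q,\zeta)$, with $\hat q=p\circ(X_0+\Theta)-p_*$ and $\zeta=\dot X_0$. Let $\mathbb X_\delta$ be the space in which, on $t>0$,
\[ e^{\delta t}\rho\in L^2(H^{13/2})\cap H^1(H^{7/2}),\qquad e^{\delta t}\hat q\in L^2(H^5(B)),\qquad e^{\delta t}\zeta\in L^2 . \]
The trace space for $\rho$ is $H^5$, and we include $\sup_te^{\delta t}\|\rho\|_{H^5}$ in the norm. By a solution we mean one with this regularity on bounded time intervals. Let $\mathbb Y_\delta$ be the $L^2$ space with the same weight and values in $Y=H^3(B)\times H^{9/2}(\p B)\times H^{7/2}(\p B)$.

By elliptic theory and the implicit function theorem, the transformed nutrient $\Sigma(\rho)\in H^5(B)$ is a smooth function of small $\rho\in H^5$. In the new coordinates, cells move with velocity
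\[ W=(D\Theta)^{-1}\big(-(D\Theta)^{-\top}\nabla(p_*+\hat q)-\zeta-\mathcal E\rho_t\big). \]
Let $\Delta_\rho$ be the transformed Laplacian and $S$ the delayed nutrient. The problem becomes
\begin{equation}\label{fix}
\begin{gathered}
-\Delta_\rho(p_*+\hat q)=S-\ts\quad\text{in }B,\\
p_*+\hat q=\kappa(\rho)/\mu,\qquad -W\cdot e_r=0\quad\text{on }\p B .
\end{gathered}
\end{equation}

To define $S$ for every small $Z$, we use the flow of $V_*+U$, where
\[ U=W-V_*-\mathcal E(W\cdot e_r|_{\p B}). \]
This field is always tangent to $\p B$, and it equals $W$ for solutions. For $(t-a)^+\le s\le t$, write its path through $X$ at time $t$ as $\Phi_{s-t}(X+\eta(s,X))$. Then
\begin{equation}\label{eta}
\p_s\eta=(\Phi_{s-t}^*U(s))\circ(\id+\eta),\qquad\eta|_{s=t}=0 .
\end{equation}
With $\bar\eta=\eta|_{s=(t-a)^+}$, we have
\[ S=\big(\sigma_*\circ\Phi_{-a}+S_1\big)\circ(\id+\bar\eta),\qquad
S_1=\begin{cases}(\Sigma(\rho(t-a))-\sigma_*)\circ\Phi_{-a},&t>a,\\ \widetilde\psi(\cdot,t-a)\circ\Phi_{-t},&t<a.\end{cases} \]
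Write \eqref{fix} as $\mathcal LZ=\mathcal N(Z)$, where $\mathcal L$ is the linear part at $Z=0$, $\widetilde\psi=0$. In its delay terms, all perturbations are taken to be zero for $t<0$.

\begin{lem}\label{L51}
For $\delta\ge0$ and small $Z_1,Z_2\in\mathbb X_\delta$, we have $\|\mathcal N(0)\|_{\mathbb Y_\delta}\le C\eps$ and
\[ \|\mathcal N(Z_1)-\mathcal N(Z_2)\|_{\mathbb Y_\delta}\le C\big(\eps+\|Z_1\|_{\mathbb X_\delta}+\|Z_2\|_{\mathbb X_\delta}\big)\|Z_1-Z_2\|_{\mathbb X_\delta}. \]
\end{lem}

\begin{proof}
The expressions $\Delta_\rho(p_*+\hat q)$, $\kappa(\rho)$ and $W$ are affine in $\hat q,\zeta,\rho_t$ and, for the curvature, $\rho_{\theta\theta}$. Their coefficients are smooth functions of $\rho\in H^5$ with values in the algebras $H^3(B)$, $H^{9/2}(\p B)$ and $H^4(B)$, except that the coefficients of $\kappa$ contain $\rho_\theta$. For these we use the inequality
\[ \|g_1g_2\|_{H^{9/2}}\le C\big(\|g_1\|_\infty\|g_2\|_{H^{9/2}}+\|g_2\|_\infty\|g_1\|_{H^{9/2}}\big) \]
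and the corresponding Moser estimate for compositions. In every quadratic remainder, one factor is then controlled by $\sup_t\|\rho\|_{H^5}$ and the other in weighted $L^2$. This gives the stated bound for these terms. It also gives it for the nonlinear part of $U$ in weighted $L^2(H^4)$.

It remains to treat $S$. For $\eta,\eta_1,\eta_2$ small in $H^4(B)$, the chain rule and Sobolev embedding give
\begin{equation}\label{comp}
\begin{gathered}
\|g\circ(\id+\eta)\|_{H^i}\le C\|g\|_{H^i}\quad(i\le4),\\
\|g\circ(\id+\eta_1)-g\circ(\id+\eta_2)\|_{H^3}\le C\|g\|_{H^4}\|\eta_1-\eta_2\|_{H^3},
\end{gathered}
\end{equation}
where $g$ is extended beyond $B$ if necessary. Put $[U]_t=\int_{(t-a)^+}^t\|U\|_{H^4}\dif s$. From \eqref{eta} and \eqref{comp},
\[ \|\eta\|_{H^4}\le C[U]_t,\qquad\|\eta_1-\eta_2\|_{H^3}\le C[U_1-U_2]_t . \]
Inserting these bounds in \eqref{eta} once more, we see that the difference of two values of
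\[ \bar\eta+\int_0^a\Phi_{-s}^*U(t-s)\dif s \]
is at most $C([U_1]_t+[U_2]_t)[U_1-U_2]_t$ in $H^3$.

The map $\bar\eta\mapsto\sigma_*\circ\Phi_{-a}\circ(\id+\bar\eta)$ is smooth on $H^3$, with derivative $\nabla F\cdot\bar\eta$ at $0$. The term $S_1\circ(\id+\bar\eta)-S_1$ and its differences are estimated by \eqref{comp}, since $S_1\in H^4$. Finally, both the supremum and the weighted $L^2$ norm of $t\mapsto[U]_t$ are bounded by the weighted $L^2(H^4)$ norm of $U$. These facts give the stated bounds for $S$.
\end{proof}

\subsection{The linear operator}
We compute the Laplace transform $\mathcal L(\lambda)$ when $\rho(0)=0$. Put
\[ h=\mathcal E\rho,\qquad q=\hat q+h\cdot V_*+\zeta\cdot X,\qquad w=\Sigma'(0)\rho-h\cdot\nabla\sigma_* . \]
Then $w$ is determined by $\rho$ as in \eqref{lin}. The linear part of $W$ is $-\nabla q-\lambda h-[V_*,h]$, where $[V_*,h]=(V_*\cdot\nabla)h-(h\cdot\nabla)V_*$. The linear part of $-\Delta_\rho(p_*+\hat q)$ is $-\Delta q+h\cdot\nabla F$. Since
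\[ \int_0^ae^{-\lambda s}\Phi_{-s}^*\big(\lambda h+[V_*,h]\big)\dif s=h-e^{-\lambda a}\Phi_{-a}^*h, \]
the terms containing $h$ cancel from the first equation. So $\mathcal L(\lambda)Z=g$ takes the form
\begin{equation}\label{res}
\begin{gathered}
-\Delta q-\mathcal A_\lambda q-e^{-\lambda a}w\circ\Phi_{-a}=g_1\quad\text{in }B,\\
q+\frac{\rho+\rho_{\theta\theta}}{\mu R^2}-R\,\zeta\cdot e_r=g_2,\qquad(\lambda-\alpha)\rho+q_r=g_3\quad\text{on }\p B .
\end{gathered}
\end{equation}
Here we have absorbed into $g_1$ the contribution of the correction $\mathcal Eg_3$ to $U$. It is bounded by $C\|g_3\|_{H^{7/2}}$ for $\Re\lambda\ge-1/2$.

\begin{lem}\label{L52}
For $\Re\lambda\ge-1/2$, $\mathcal L(\lambda)$ is a holomorphic family of Fredholm operators of index zero. For large $|\lambda|$ it is invertible, and
\begin{equation}\label{est}
\|\rho\|_{H^{13/2}}+(1+|\lambda|)\|\rho\|_{H^{7/2}}+\|q\|_{H^5}+|\zeta|\le C\|g\|_Y .
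\end{equation}
If the stationary solution is linearly stable, this holds on a whole half-plane $\Re\lambda\ge-\delta$ with $\delta>0$. On radially symmetric functions, no stability hypothesis is needed.
\end{lem}

\begin{proof}
First delete the terms $\mathcal A_\lambda q$ and $w$ from \eqref{res}, and replace $\lambda-\alpha$ by $\lambda+1$. Let $q^0$ solve the Dirichlet problem with data $(g_1,g_2)$. For $|n|\ne1$, the Fourier coefficients of $\rho$ satisfy
\[ (\lambda+1+\gamma_{|n|})\rho_n=(g_3-q_r^0)_n, \]
and $\zeta\cdot e_r$ is the first harmonic of $g_3-q^0_r$. So this reduced problem is invertible and satisfies \eqref{est}.

The remaining terms are compact. Their norm is $O(1/|\lambda|)$ relative to the left side of \eqref{est}. For $\mathcal A_\lambda:H^5\to H^3$ this follows from one integration by parts in $s$, and the other terms are bounded by $C\|\rho\|_{H^{7/2}}$. This proves the first two claims.

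Let $\Re\lambda\ge0$, and decompose an element of the kernel into Fourier modes. The modes $|n|\ne1$ solve \eqref{lin}. They vanish by Lemma \ref{L35} for $n=0$, and by linear stability for $|n|\ge2$. For $|n|=1$ we have $\rho_n=0$ and $u(-\infty)=0$, so $0=\ell=Q(-\infty)N_1(\lambda)$. By Lemma \ref{L34}, this mode of $q$ vanishes, and then $\zeta=0$. Thus $\mathcal L(\lambda)$ is invertible for $\Re\lambda\ge0$, and compactness provides $\delta$.
\end{proof}

\subsection{Proof of Theorem \ref{T3}}
(i) Subtract from $\rho$ an extension of $\rho_0$, and apply Lemma \ref{L52} and the Paley--Wiener theorem. We find that $\mathcal LZ=g$, $\rho(0)=\rho_0$ has a unique solution in $\mathbb X_\delta$, with
\[ \|Z\|_{\mathbb X_\delta}\le C\big(\|g\|_{\mathbb Y_\delta}+\|\rho_0\|_{H^5}\big). \]
By Lemma \ref{L51} and the contraction principle, \eqref{fix} has a solution with $\|Z\|_{\mathbb X_\delta}\le C\eps$. This gives the decay of $\rho$, and $|X_0(t)-X_\infty|\le\int_t^\infty|\zeta|\le C\eps e^{-\delta t}$.

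The values of $\mathcal L^{-1}g$ and $\mathcal N(Z)$ on $(0,t_1)$ depend only on the values of $g$ and $Z$ there. So the same estimates hold on every such interval, with constants independent of $t_1$. By continuity in $t_1$, any solution has norm at most $C\eps$, and it therefore equals the one constructed. For radially symmetric data, we carry out the argument in the subspace of radially symmetric functions.

(ii) Let $\lambda_0$ be an eigenvalue with $\Re\lambda_0>0$. Its mode is some $n\ge2$. The real part of the corresponding solution is a solution $Z_0$ of $\mathcal LZ_0=0$ on $(-\infty,0)$, with $\rho\not\equiv0$. By Lemma \ref{L52} and the analytic Fredholm theorem, there is $\omega\in(0,\Re\lambda_0)$ such that $\mathcal L(\lambda)$ is invertible and satisfies \eqref{est} on the line $\Re\lambda=\omega$.

Use the same spaces on $(-\infty,0)$ with the weight $e^{-\omega t}\ge1$. Extension of $g$ by zero and the Fourier transform give a bounded right inverse $\mathcal R$ of $\mathcal L$. Lemma \ref{L51} holds with $\eps=0$, using the formulas for $t>a$ throughout. For small $\epsilon_0>0$, the equation $Z=\epsilon_0Z_0+\mathcal R\mathcal N(Z)$ thus has a solution $Z=\epsilon_0Z_0+O(\epsilon_0^2)$.

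With $X_0(t)=\int_{-\infty}^t\zeta$, this solution converges exponentially to the stationary one as $t\to-\infty$. Its boundary perturbation has no first harmonic and a nonzero $n$-th harmonic, so the domains are not all disks. \qed

\end{document}
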